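\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\lm{\lambda}
\def\tl{\tilde}
\def\R{\mathbb{R}}
\def\T{\mathcal{T}}
\def\B{\mathcal{B}}
\def\Pol{\mathcal{P}}
\def\da{\mathfrak{d}}
\def\dist{\operatorname{dist}}
\def\tr{\operatorname{tr}}

\begin{document}

\begin{center}
\Large{\bf B\"acklund transformations and prescribed Hamiltonian flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A B\"acklund transformation (BT) with the spectrality property is known to
discretize exactly one special Hamiltonian flow, fixed by its parameters. We
solve the inverse problem, in which the flow is prescribed. Under a
non-degeneracy condition, every flow of an integrable system with $N$ degrees
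of freedom is exactly a product of $N$ BTs with real parameters, and $N$ is
optimal. For the periodic Toda lattice we treat all level sets and all time
steps. If $g$ gaps are open, the physical flow in the centre of mass frame is
a product of $g$ real BTs. With $m<g$ of them the best possible error is of
exact order $t^{m+1}$. For a generic flow and a small step, the least number
of factors is a real Waring rank.
\end{abstract}

\section{Introduction}

Integrable discretizations of finite dimensional systems have been studied for
several decades (see \cite{Su,Su2} and references therein). Let
$H_1,\dots,H_N$ be the commuting integrals of a Liouville integrable system and
let $K$ be a function of them, with equations of motion
\be\label{flow}
\dot z=\{K,z\}.
\ee
A map depending on a time step $t$ can reproduce (\ref{flow}) in two senses:
\begin{itemize}
\item It has \emph{order} $m$ if it differs from the time-$t$ map of
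(\ref{flow}) by $O(t^{m+1})$.
\item It is \emph{exact} on a level set of the integrals if it equals the
time-$t$ map there. Its iterates then sample every trajectory on that set.
\end{itemize}

B\"acklund transformations (BTs) are explicit canonical maps preserving all the
$H_k$. They usually have the spectrality property \cite{KS,Sk} and act as
translations on the Jacobian of the spectral curve \cite{KV}. Zullo \cite{Z}
proved that a BT with this property is exact for the Hamiltonian
$\int\Phi\,d\mu$, where $\Phi$ is conjugate to the parameter $\mu$ (see also
\cite{Z2}, and \cite{Su} for interpolating flows of Toda maps). This
Hamiltonian is dictated by the transformation, and in general it is not the
physical one. The problem of choosing the parameters so as to obtain a given
flow is posed in \cite{Z} and left to numerical inversion, with no result on
its solvability or on the number of parameters required.

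The aim of this paper is to solve that problem: we show that \emph{every} flow
is discretized exactly by a product of BTs with real parameters, and we find
the optimal number of factors.

Several earlier ideas enter. Two-parameter Darboux transformations that move
one Dirichlet eigenvalue within its gap are due to Gesztesy, Simon and Teschl
\cite{GST,T1}. Together with Jacobi inversion they implicitly give the upper
bound of Theorem \ref{th2}(i) up to the position of the centre of mass. Huisman
and Monnier \cite{Hu,Mo} proved that on a real curve of genus $g$ with at least
$g$ ovals every real divisor of degree $2g-1$ is equivalent to an effective one
with real support, and Monnier showed this to be sharp for hyperelliptic curves
(see \cite{BKP} for recent developments). These are worst-case statements about
divisor classes, and they do not say what a given flow requires. Our main new
results are the exact count for the physical flow, the sharp error below that
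count, and the count for generic flows. The error bound is an analogue of the
barrier of N{\o}rsett and Wolfbrandt \cite{NW} for rational approximations of
the exponential with real poles. Its proof uses test polynomials with
prescribed sign changes, as in Markov's moment problem.

In Section \ref{sec1} we treat a general integrable system. In Section
\ref{sec2} we give the sharp results for the periodic Toda lattice. Three
auxiliary statements are proved in the Appendices. Parameters are real
throughout, and the lower bounds make no claim about non-real ones.

\section{BTs \& exact discretization: the inverse problem}\label{sec1}

Assume that the flows of the $H_k$ are complete, and let $\T$ be a connected
component of a level set. For $c\in\R^N$ let $\phi^c$ be the time-one map of
$\sum_kc_kH_k$, so that $\phi^c\phi^{c'}=\phi^{c+c'}$. On $\T$ the time-$t$ map
of (\ref{flow}) is $\phi^{tc}$, with $c_k=\partial K/\partial H_k$.

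Let $\B_s$ be a smooth family of BTs, with $s$ in an open interval, and put
$\B_{s',s}=\B_{s'}\B_s^{-1}$. The theorem of \cite{Z} says that on $\T$
\be\label{direct}
\B_{s',s}=\phi^c,\qquad c=\int_s^{s'}\xi(u)\,du,
\ee
with $\xi_k=\partial\Phi/\partial H_k$. If $\T$ is regular and is preserved by
the family, spectrality is needed only to identify $\xi$, by the argument of
the discrete Liouville theorem \cite{Ve}. Indeed the $\B_s$ commute with the
transitive action $\phi^c$. The field generating the family is therefore
invariant under this action, so on $\T$ it is a constant combination of the
fields of the $H_k$. We use only (\ref{direct}), with $\xi$ smooth. To solve
the inverse problem we must write a given $c$ as a sum of such integrals.

Suppose first that the vectors $\xi(s)$ span $\R^N$, and pick a basis
$\xi(s_1),\dots,\xi(s_N)$. The map $u\mapsto\sum_i\int_{s_i}^{u_i}\xi$ has an
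invertible differential at $u=(s_1,\dots,s_N)$. Its image thus contains a
neighbourhood of $0$.

Large steps can be reached when the parameters run over closed curves, such as
the real ovals of a spectral curve. Suppose we have $N$ families whose vectors
$\xi_i(s)$ are periodic, with periods $T_i$, and suppose that the vectors
$\omega_i=\int_0^{T_i}\xi_i$ are linearly independent. Then
\be\label{F}
F(u)=\sum_i\int_0^{u_i}\xi_i=Mu+\beta(u),
\ee
where $M$ is the invertible matrix with columns $\omega_i/T_i$, and $\beta$ is
continuous and bounded. For any $c$, the map $u\mapsto M^{-1}(c-\beta(u))$
sends a large ball into itself. By Brouwer's theorem it has a fixed point,
which solves $F(u)=c$. We have obtained the following

\begin{theorem}\label{th1}
Let $K$ be any function of the integrals.
\begin{enumerate}
\item[(a)] If the vectors $\xi(s)$ span $\R^N$, then for all small $t$ the
time-$t$ map of $K$ coincides on $\T$ with a product of $N$ maps $\B_{s',s}$.
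\item[(b)] Given $N$ periodic families with independent $\omega_i$, the same
holds for every real $t$, with one factor from each family.
\end{enumerate}
\end{theorem}

The parameters depend on $t$ and $\T$ only, so they are computed once for all
steps and all trajectories on $\T$. We show in Subsection \ref{barrier} that
$N$ cannot be lowered in either statement.

\section{The periodic Toda lattice}\label{sec2}

Let $g$ be the number of open gaps of a level set. The results of this Section
are the following:
\begin{enumerate}
\item For every time step, $g$ real BTs give every flow fixing the centre of
mass, and $g+1$ give every flow (Theorem \ref{th2}).
\item Both numbers are optimal. For the physical flow, the best order
attainable with $m<g$ real BTs is exactly $m$ (Theorem \ref{th3}).
\item For a generic flow and small steps, the least number of factors is the
rank of a binary form (Theorem \ref{th4}).
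\end{enumerate}

We take $N\ge2$ particles, indices modulo $N$, and
$\{p_i,q_j\}=\delta_{ij}$. As in \cite{Sk,Z}, set
\[
l_j(\lm)=\begin{pmatrix}\lm+p_j&-e^{q_j}\\ e^{-q_j}&0\end{pmatrix},\qquad
L_j=l_{j+N-1}\cdots l_j,\qquad L_1=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\]
The integrals are now numbered by
$\Delta(\lm)=\tr L_j=\lm^N+\sum_{k<N}H_k\lm^k$. The physical Hamiltonian is
\[
\mathcal E=\tfrac12\sum_jp_j^2+\sum_je^{q_{j+1}-q_j}=\tfrac12H_{N-1}^2-H_{N-2}.
\]
We fix any level set $\T$, regular or not. It is compact modulo the
\emph{translations} $q_j\mapsto q_j+a$. We write $\dist$ for the Euclidean
distance in the variables $p_j$, $q_{j+1}-q_j$.

Up to a diagonal conjugation, $L_j$ is the monodromy of the periodic Jacobi
matrix with entries $-p_j$ and $e^{(q_{j+1}-q_j)/2}$. We use these classical
facts \cite{vM,T2}. The zeros of $\Delta^2-4$ are real and at most double. The
set $\{\Delta^2\le4\}$ consists of $N$ bands separated by $N-1$ gaps, each of
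which is open or closed (a single point). At a closed gap $L_j=\pm1$. The
polynomial $B$ has degree $N-1$ and one simple zero in the closure of each gap.

Write $\Delta^2-4=G^2R$, where $G$ is monic and has the closed gaps as its
zeros. Then $R$ has $2g+2$ simple zeros. Let $X$ be the compact Riemann surface
of $w^2=R(\lm)$, with involution $\iota(\lm,w)=(\lm,-w)$. The eigenvalues of
$L_j$ are $v^{\pm1}$, where $v=(\Delta+Gw)/2$. The finite real points of $X$
form $g$ \emph{ovals}, over the open gaps, and two \emph{unbounded arcs}.

Let $P,Q$ lie on the same oval or the same unbounded arc. The two-parameter
transformation $\B_{P,Q}$ of \cite{Z} is defined by
\be\label{BT}
\tl l_j(\lm)\,\da_j(\lm)=\da_{j+1}(\lm)\,l_j(\lm),\qquad \da_j(\lm)=\lm-S_j .
\ee
Here $\da_j(\lm_P)$ annihilates the eigenvector of $L_j(\lm_P)$ with eigenvalue
$v(P)$, and $\da_j(\lm_Q)$ annihilates that of $L_j(\lm_Q)$ with eigenvalue
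$1/v(Q)$. For $\lm_P=\lm_Q$ the map is defined by continuity. In the notation
of \cite{Z}, $\lm_{P},\lm_Q=\lm_0\pm\mu$. We call $\B_{P,Q}$ a \emph{real BT}.

The flows obey the Lax equation (see Appendix \ref{appA})
\be\label{lax}
\{\Delta(\mu),l_j(\lm)\}=
\frac{L_{j+1}(\mu)l_j(\lm)-l_j(\lm)L_j(\mu)}{\mu-\lm}.
\ee
So on $\T$ the Hamiltonian field of $\Delta(\mu)$ vanishes at the zeros of $G$,
and it can be written as $G(\mu)\sum_{k=0}^gV_k\mu^k$. The $V_k$ and the fields
of the $H_k$ are constant combinations of each other on $\T$.

Let $\Pol_k$ be the space of real polynomials of degree at most $k$. For a
functional $c\in\Pol_g^*$ we now write $\phi^c$ for the time-one map of
$\sum_kc(\lm^k)V_k$, and $\bar c$ for the restriction of $c$ to $\Pol_{g-1}$.
Three facts will be used:
\begin{itemize}
\item $V_g$ is the field of $H_{N-1}=\sum p_j$ and generates translations.
Modulo translations, $\phi^c$ depends only on $\bar c$.
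\item Since $\{\Delta(\mu),\sum q_j\}=\Delta'(\mu)$, the map $\phi^c$ increases
$\sum q_j$ by $c(f_0)$. Here $f_0=\Delta'/G$ is a polynomial of degree $g$.
\item The time-$t$ map of $\mathcal E$ has $\bar c=-te$, where $e(f)$ is the
coefficient of $\lm^{g-1}$ in $f$. It has $c(f_0)=t\sum p_j$.
\end{itemize}

We need the formula of \cite{Z} for all real BTs, including those whose
parameters are joined through branch points. The proof is in Appendix
\ref{appA}.

\begin{prop}\label{pr1}
Every real BT is defined on the whole of $\T$, and
\be\label{cPQ}
\B_{P,Q}=\phi^c,\qquad c(f)=\int_Q^P\frac{f\,d\lm}{w},
\ee
along any real path in the oval or arc. Moreover
$c(f_0)=\log\bigl(v(P)/v(Q)\bigr)$.
\end{prop}

\subsection{Exact discretization for every time step}

Parametrize the $i$th oval by $u_i$, with $du_i=d\lm/w$, and define
$F:\R^g\to\Pol_{g-1}^*$ by
\[
F(u)(f)=\sum_{i=1}^g\int_0^{u_i}f(\lm_i(s))\,ds .
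\]
Its Jacobian is the Vandermonde determinant of $\lm_1,\dots,\lm_g$, which never
vanishes because these points lie in different gaps. Integrating it over the
product of the ovals shows that the $g$ periods $\omega_i$ are independent. Let
$\Lambda$ be the lattice they generate. By (\ref{F}), $F$ is a proper local
diffeomorphism. It is therefore a covering of $\Pol_{g-1}^*$, and so a
diffeomorphism.

Take $c$ with $c(f_0)=0$. For any $b\in\Pol_{g-1}^*$, let $Q_i$ be the points
with coordinates $F^{-1}(b)$, and $P_i$ those with coordinates
$F^{-1}(b+\bar c)$. By (\ref{cPQ}), the functional of $\prod_i\B_{P_i,Q_i}$
agrees with $c$ on $\Pol_{g-1}$. Its value on $f_0$ is
\be\label{com}
\psi(b+\bar c)-\psi(b),\qquad\text{where}\quad
\psi(F(u))=\sum_i\log|v(u_i)| .
\ee
The function $\psi$ is continuous and $\Lambda$-periodic. The difference
(\ref{com}) is $\le0$ at a maximum of $\psi$ and $\ge0$ at a minimum, so it
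vanishes for some $b$. For this $b$ the product equals $\phi^c$.

If $c(f_0)\ne0$, we use one more BT on the right unbounded arc. There $v$ takes
all positive values, so we can arrange $\log(v(P)/v(Q))=c(f_0)$. What remains
is covered by the previous case.

For lower bounds we need the classical linearization \cite{FM,vM}, which is
derived in Appendix \ref{appB} in the following form.

\begin{prop}\label{pr2}
Let $\|b\|_\Lambda$ be the distance from $b$ to $\Lambda$ in a fixed norm.
There is a constant $C$ such that, for all $z\in\T$ and all $c,c'$,
\be\label{lip}
C^{-1}\|\bar c-\bar c'\|_\Lambda\le\dist(\phi^cz,\phi^{c'}z)
\le C\|\bar c-\bar c'\|_\Lambda .
\ee
\end{prop}

We also need a standard property of hyperelliptic curves.

\begin{lemma}\label{le1}
If $m\le g$ and the divisor $\sum_{i=1}^m(P_i-Q_i)$ on $X$ is principal, then
$\sum_i(P_i+\iota Q_i)$ is a sum of $m$ divisors of the form $U+\iota U$.
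\end{lemma}

Indeed $Q+\iota Q$ is equivalent to $\infty_++\infty_-$. So
$\sum(P_i+\iota Q_i)-m(\infty_++\infty_-)$ is the divisor of a function
$a(\lm)+b(\lm)w$, with $a,b$ polynomials. The odd part $bw$ has poles of order
at most $m\le g$, whereas $w$ has poles of order $g+1$. Hence $b=0$, which
proves the Lemma.

Suppose now that a product of $m\le g$ real BTs is a translation. By
(\ref{lip}) its functional has $\bar c\in\Lambda$. The forms $f\,d\lm/w$ with
$f\in\Pol_{g-1}$ span the holomorphic differentials, so Abel's theorem shows
that $\sum(P_i-Q_i)$ is principal. Since $v(U)v(\iota U)=1$, Lemma \ref{le1}
gives $\prod v(P_i)/v(Q_i)=1$. Thus $c(f_0)=0$ and the translation is trivial.
Altogether we have

\begin{theorem}\label{th2}
Let $\T$ be any level set, with $g\le N-1$ open gaps.
\begin{enumerate}
\item[(i)] Every map $\phi^c$ that fixes $\sum q_j$ coincides on $\T$ with a
product of $g$ real BTs, one on each oval. This includes the physical flow at
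zero total momentum, for every time step. Modulo translations it includes
every flow.
\item[(ii)] Every map $\phi^c$ is a product of $g+1$ real BTs.
\item[(iii)] A non-zero translation is not a product of $g$ or fewer real BTs.
\end{enumerate}
\end{theorem}

The construction also says how to find the parameters for the flow
$\phi^{tc}$. Differentiating $F(u)=b+t\bar c$, we see that the $P_i$ start at
the $Q_i$ and follow the Dubrovin equations
\be\label{dub}
\frac{du_i}{dt}=\bar c(\ell_i),\qquad
\ell_i(\lm)=\prod_{k\ne i}\frac{\lm-\lm_k}{\lm_i-\lm_k}.
\ee
Modulo translations the $Q_i$ are arbitrary. To fix the centre of mass as well,
they must make the scalar (\ref{com}) vanish.

As an example take $N=2$, zero total momentum and $\mathcal E>2$. Then
$\Delta=\lm^2-\mathcal E$, and the oval is
\[
\lm(u)=\sqrt{\mathcal E-2}\;\mathrm{sn}\bigl(\sqrt{\mathcal E+2}\,u,k\bigr),
\qquad w=\frac{d\lm}{du},\qquad k^2=\frac{\mathcal E-2}{\mathcal E+2}.
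\]
The function $v$ is even in $u$. So the single BT with $u(P)=-t/2$ and
$u(Q)=t/2$ is the physical time-$t$ map, for every $t$.

\subsection{The order barrier}\label{barrier}

Let $E_m(t,z)$ be the infimum, over all products $\B$ of $m$ real BTs, of the
distance $\dist$ from $\B z$ to the time-$t$ image of $z$ under the physical
flow. The parameters may depend on both $t$ and $z$. Since $\B_{Q,Q}$ is the
identity, shorter products are included. We fix $1\le m<g$ and estimate $E_m$
from both sides. Constants $C$ depend only on $\T$ and $m$.

It is convenient to bring $\lm=\infty$ to the origin. Choose $\lm_*$ with
$R(\lm_*)<0$ and put
\[
x=\frac1{\lm-\lm_*},\qquad \hat f=x^{g-1}f,\qquad \hat w=x^{g+1}w,\qquad
\hat R=x^{2g+2}R .
\]
For $f\in\Pol_{g-1}$, $\hat f$ is an arbitrary polynomial in $x$ of degree at
most $g-1$, and
\be\label{chart}
\frac{f\,d\lm}{w}=-\frac{\hat f\,dx}{\hat w},\qquad e(f)=\hat f(0).
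\ee
The set $\Gamma=\{\hat R\ge0\}$ is a union of $g+1$ compact intervals, and $0$
is an interior point of it. The reality of the parameters enters through the
next statement, proved in Appendix \ref{appC}.

\begin{lemma}\label{le2}
Consider a sequence of products of $m\le g$ real BTs, with functionals $c_n$
and with no parameter at a branch point. Suppose that
$b_n\equiv\bar c_n \pmod\Lambda$ and $b_n\to0$. Then, along a subsequence,
\[
b_n(f)=\int_\Gamma\hat f(x)\,\sigma_n(x)\,\frac{dx}{\sqrt{\hat R(x)}},
\]
where $\sigma_n$ is an integer-valued step function with $|\sigma_n|\le2m$. Up
to finitely many points, $\{\sigma_n\ne0\}$ is a union of at most $m$ disjoint
intervals, called blocks. Their lengths tend to zero, none contains $0$, and
$\sigma_n$ has constant sign on each.
\end{lemma}

\medskip\noindent\emph{The lower bound.}
Suppose there are $t_n\to0$, points $z_n$ and products of $m$ real BTs with
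errors $\epsilon_n=o(|t_n|^{m+1})$. After an arbitrarily small perturbation no
parameter is a branch point. We apply (\ref{lip}) and Lemma \ref{le2} and drop
the index $n$. For every polynomial $h$ of degree at most $g-1$,
\be\label{mom}
\Bigl|\int_\Gamma h\,\sigma\,\frac{dx}{\sqrt{\hat R}}+t\,h(0)\Bigr|
\le C\epsilon\|h\| .
\ee
Put $d\nu=|\sigma|\,dx/\sqrt{\hat R}$. The function $x\sigma(x)$ has constant
sign on each block. Placing a root between consecutive blocks where this sign
changes, we get a monic polynomial $\rho$ of degree at most $m-1$, with bounded
roots, such that $x\rho\sigma$ has one sign. Since $m\le g-1$ we may take
$h=x\rho$ in (\ref{mom}), and we find
\be\label{small}
\int_\Gamma|x\rho|\,d\nu\le C\epsilon .
\ee

Fix $0<\eta<1$ such that $[-2\eta,2\eta]$ lies in the interior of $\Gamma$, and
let $Y$ be the set of points of this interval where $\sigma\ne0$. We claim that
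its length satisfies $|Y|\ge|t|/C$. Write $\rho=\rho_1\rho_2$, where $\rho_1$
contains the roots of modulus less than $\eta$. Then $|\rho_2(0)|\ge\eta^m$,
and $|x\rho_1|\ge\eta^m$ for $|x|\ge2\eta$. By (\ref{small}), the integral of
$|\rho_2|\,d\nu$ over $|x|\ge2\eta$ is at most $C\epsilon$. Its integral over
$|x|<2\eta$ is at most $C|Y|$. Taking $h=\rho_2$ in (\ref{mom}) gives
$\eta^m|t|\le C|Y|+C\epsilon$, and the claim follows.

Now remove from $Y$ the points within distance $\delta=|Y|/4m\le1$ of a root of
$x\rho$. At least half of the length remains. On what remains
$|x\rho|\ge\delta^m$ and, because $\sigma$ is an integer, $|\sigma|\ge1$. Hence
(\ref{small}) yields
\[
\epsilon\ge|Y|^{m+1}/C\ge|t|^{m+1}/C ,
\]
a contradiction.

\medskip\noindent\emph{The upper bound.}
Let $\beta_i=\kappa i$ for $i=1,\dots,m$. Define $\prod(\zeta-\alpha_i)$ to be
the polynomial part at infinity of $\exp(-1/\zeta)\prod(\zeta-\beta_i)$.
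Rescaling $\zeta$ by $\kappa$ shows that $\alpha_i/\kappa\to i$ as
$\kappa\to\infty$. We fix $\kappa$ so large that the $\alpha_i$ are real and
positive. By construction
\[
\prod_i\frac{\zeta-\alpha_i}{\zeta-\beta_i}=\exp(-1/\zeta)+O(\zeta^{-m-1}),
\]
and taking logarithms gives $\sum_i(\alpha_i^k-\beta_i^k)=\delta_{k1}$ for
$1\le k\le m$. For small $t\neq0$ choose
\be\label{const}
\lm(P_i)=\frac1{t\alpha_i},\qquad \lm(Q_i)=\frac1{t\beta_i},\qquad |v|>1 .
\ee
These points lie on one unbounded arc. Formulae (\ref{chart}) also hold near
$x=0$ with $\lm_*=0$, and on our branch $\hat w$ is analytic with
$\hat w(0)=1$. Expanding $\hat f/\hat w$ in powers of $x$, we get
\[
\bar c(f)=-\sum_i\int_{t\beta_i}^{t\alpha_i}\frac{\hat f\,dx}{\hat w}
=-t\,e(f)+O(t^{m+1}).
\]
By (\ref{lip}) the error is $O(t^{m+1})$. The case $m=0$ of both bounds is
immediate from (\ref{lip}), so we have proved

\begin{theorem}\label{th3}
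For $0\le m<g$ there are $C,t_0>0$ such that
\[
C^{-1}|t|^{m+1}\le E_m(t,z)\le C|t|^{m+1}
\qquad\text{for all } z\in\T,\ |t|\le t_0 .
\]
The upper bound is attained by the parameters (\ref{const}), which do not
depend on the state or on $N$. For $m\ge g$, $E_m(t,z)=0$ for all $t$.
\end{theorem}

Thus the order grows by one with each factor, and the scheme can be made exact
at $m=g$ and not before. A count of parameters would suggest $m\ge g/2$, so
reality costs a factor of two.

The need for $g$ factors is not confined to small steps. For small $t_1\ne0$,
Theorem \ref{th3} and (\ref{lip}) show that a neighbourhood of $-t_1e$ in the
torus $\Pol_{g-1}^*/\Lambda$ cannot be reached by $g-1$ real BTs. The line
$t\mapsto-te$ is equidistributed in its closure. So $g$ factors are necessary
for a set of times of positive lower density.

We can now check that Theorem \ref{th1} is optimal. On a level set with
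$g=N-1$, an unbounded arc satisfies hypothesis (a), and translations need $N$
factors by Theorem \ref{th2}(iii). The lattice reduced by translations has
$N-1$ degrees of freedom. Its ovals satisfy hypothesis (b), and its physical
flow needs $N-1$ factors.

\subsection{Generic flows and Waring rank}

We finally consider a general flow $\phi^{tc}$ modulo translations, with
$g\ge1$. Let $\Sigma_m\subset\Pol_{g-1}^*$ consist of the functionals
\be\label{war}
f\mapsto\sum_{i=1}^ma_if(\lm_i),\qquad a_i,\lm_i\in\R,\quad R(\lm_i)>0 ,
\ee
and let $r(\bar c)$ be the least $m$ with $\bar c\in\Sigma_m$. By
interpolation, $r\le g$. Equivalently, $r$ is the least number of terms in a
decomposition
\[
\sum_k\binom{g-1}{k}\bar c(\lm^k)\,y^k=\sum_ia_i(1+\lm_iy)^{g-1}.
\]
It is the real Waring rank of a binary form (see \cite{Bl}), with nodes
restricted to lie off the bands. Define
\[
\mathcal Z=\bigcup_{m\le g}\bigl(\overline{\Sigma}_m\setminus\Sigma_m\bigr)
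\cup\bigcup_{2m<g}\Sigma_m .
\]
The frontier of a semialgebraic set has smaller dimension than the set
\cite{BCR}, and $\dim\Sigma_m\le2m$. So $\mathcal Z$ is a semialgebraic cone of
dimension less than $g$. Let $\bar c\notin\mathcal Z$ and $r=r(\bar c)$; then
$2r\ge g$.

We first show that $r$ factors suffice. In a minimal decomposition (\ref{war})
the $\lm_i$ are distinct and the $a_i$ are non-zero. Use the coordinate
$du=d\lm/w$ near a point $u_i$ of $X$ over $\lm_i$, and place $Q_i$ at $u_i$
and $P_i$ at $u_i+ta_i$. The product has the required functional $t\bar c$ if
\[
\sum_{i=1}^ra_i\int_0^1f\bigl(\lm(u_i+\theta ta_i)\bigr)\,d\theta=\bar c(f)
\qquad\text{for all }f\in\Pol_{g-1}.
\]
This holds at $t=0$. There the derivatives with respect to the $a_i$ and $u_i$
span the functionals $f(\lm_i)$ and $f'(\lm_i)$, and these span $\Pol_{g-1}^*$
because $2r\ge g$. The implicit function theorem gives solutions $(a_i,u_i)$
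for all small $t$.

Conversely, suppose that $m=r-1$ factors suffice along a sequence $t_n\to0$.
After a small perturbation, Lemma \ref{le2} applies with
$b_n=t_n\bar c+o(t_n)$. We regard $b_n$ and $\bar c$ as functionals of
$\hat f$, and put $d\nu_n=|\sigma_n|\,dx/\sqrt{\hat R}$. Along a subsequence
the blocks converge to distinct points $x_1,\dots,x_k$, with $m_a\ge1$ blocks
tending to $x_a$ and $\sum m_a\le m$. Let $\rho_a$ be a monic polynomial whose
roots, placed between these blocks, mark the sign changes of $\sigma_n$ near
$x_a$. We may assume that its degree $d_a\le m_a-1$ does not depend on $n$.

Multiply $\prod\rho_a$ by at most $k-1$ linear factors, with fixed roots
strictly between the $x_a$, to obtain a polynomial $\rho$ such that
$\rho\sigma_n$ has one sign. Its degree is less than $m$, so
$\int|\rho|\,d\nu_n=|b_n(\rho)|=O(t_n)$. Near $x_a$ we have
$|\rho|\ge|\rho_a|/C$. Hence the integral of $|\rho_a|\,d\nu_n$ over the blocks
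near $x_a$ is $O(t_n)$.

Now let $\chi_n=\prod_a(x-x_a)\rho_a$, of degree $d\le m$. On the blocks near
$x_a$ we have $|\chi_n|\le o(1)|\rho_a|$. Therefore $b_n(h\chi_n)=o(t_n)$ for
every $h$ of degree at most $g-1-d$. Dividing by $t_n$ and passing to the
limit, we see that $\bar c$ annihilates all multiples of
$\prod(x-x_a)^{d_a+1}$ of degree at most $g-1$. So $\bar c$ is a combination of
the derivatives $\hat f^{(j)}(x_a)$ with $j\le d_a$. These are limits of
divided differences at $d_a+1$ points in the interior of
$\Gamma\setminus\{0\}$. Thus
$\bar c\in\overline\Sigma_m\setminus\Sigma_m\subset\mathcal Z$, a
contradiction. This gives

\begin{theorem}\label{th4}
Let $\bar c\notin\mathcal Z$. For all sufficiently small $t\ne0$, the least
number of real BTs whose product equals $\phi^{tc}$ on $\T$, modulo
translations, is $r(\bar c)$.
\end{theorem}

For $g\ge2$ the physical flow is exceptional, since $e$ is a limit of
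functionals of rank one. Nevertheless $r(e)=g$, because any $g-1$ nodes are the
zeros of a polynomial $f$ with $e(f)=1$. By Theorem \ref{th3} the same formula
therefore holds for it.

\appendix

\section{The two-parameter Darboux matrix}\label{appA}

To check (\ref{lax}), put $W=l_{j+N-1}(\mu)\cdots l_{j+1}(\mu)$, so that
$L_j(\mu)=Wl_j(\mu)$ and $L_{j+1}(\mu)=l_j(\mu)W$. Hamilton's equations for
$\Delta(\mu)$ are $\dot q_j=W_{11}$ and
$\dot p_j=W_{12}e^{-q_j}+W_{21}e^{q_j}$. With $J=\mathrm{diag}(1,0)$ they read
$\dot l_j=JL_j(\mu)-L_{j+1}(\mu)J$. This is (\ref{lax}), because
$l_j(\lm)=l_j(\mu)+(\lm-\mu)J$.

We now prove Proposition \ref{pr1}. Let $P(\tau)=(\mu,v)$ start at $Q$ and move
along the oval or arc according to
\[
\dot\mu=v-v^{-1}=Gw,\qquad \dot v=v\Delta'(\mu).
\]
This field does not vanish there, since $\Delta'\ne0$ at a branch point. For
the same reason $L_j(\mu)$ is never scalar: $L_j=\pm1$ would give
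$\Delta'=\pm\tr(L_j^{-1}L_j')=0$. The second equation also shows that
$f_0\,d\lm/w=dv/v$, which gives the value of $c(f_0)$.

Let $\tl z(\tau)=\phi^{c(\tau)}z$, with $c(\tau)$ given by (\ref{cPQ}) for
$P=P(\tau)$. This is analytic in $\tau$ and follows the field of
$\Delta(\mu(\tau))$. Put
\[
Z_j=\tl L_j(\mu)-v^{-1},\qquad S_j=\lm_Q+\int_0^\tau Z_j\,d\tau,\qquad
\da_j(\lm)=\lm-S_j .
\]
We show that these matrices satisfy the definition (\ref{BT}).

Write $L$ and $L'$ for $\tl L_j$ and its $\lm$-derivative at $\lm=\mu$. By
(\ref{lax}), $\partial_\tau\tl L_j(\lm)=[L,\tl L_j(\lm)]/(\mu-\lm)$. Letting
$\lm\to\mu$ we find
\[
\dot Z_j=L'L-LL'+(v-v^{-1})L'+v^{-1}\Delta'=(2L'-\Delta')Z_j .
\]
The last step uses $LL'+L'L=\Delta'L+\Delta L'$, the derivative of
$L^2-\Delta L+1=0$. Also $\frac{d}{d\tau}(\mu-S_j)=v-L$ and $Z_j(v-L)=0$. So
$Z_j(\mu-S_j)$ satisfies a homogeneous linear equation. It vanishes at
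$\tau=0$, hence identically:
\be\label{key}
Z_j\,\da_j(\mu)=0 .
\ee
For non-real $\lm$, equations (\ref{key}) and (\ref{lax}) give
\[
\dot\da_j=\frac{Z_j\da_j}{\mu-\lm},\qquad
\dot{\tl l}_j=\frac{Z_{j+1}\tl l_j-\tl l_jZ_j}{\mu-\lm}.
\]
Therefore $\tl l_j\da_j$ and $\da_{j+1}l_j$ solve the same linear equation with
the same initial value. This proves (\ref{BT}), and with it
$\tl L_j\da_j=\da_jL_j$. Since $\tr Z_j=\dot\mu$, Liouville's formula gives
$\det\da_j=(\lm-\lm_Q)(\lm-\mu)$.

It remains to identify the kernels. By (\ref{key}),
$\da_j(\mu)(L_j(\mu)-v^{-1})=0$, and the range of $L_j(\mu)-v^{-1}$ is the
eigenline with eigenvalue $v$. For small $\tau\ne0$ the matrix
$\da_j(\lm_Q)=-\tau Z_j(0)+O(\tau^2)$ has rank one, and its kernel is an
eigenline of $L_j(\lm_Q)$. There are at most two such lines, so the kernel is
$\ker Z_j(0)$, the eigenline with eigenvalue $1/v(Q)$. By analyticity
$\da_j(\lm_Q)$ annihilates this line for all $\tau$.

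For $\lm_P\ne\lm_Q$ the two lines are eigenlines of $S_j$ with distinct
eigenvalues. They are thus independent and determine $S_j$. So (\ref{BT}) is
regular, defines $\tl z$, and depends only on the endpoints $P,Q$. The case
$\lm_P=\lm_Q$ follows by continuity.

\section{The Abel map}\label{appB}

We prove Proposition \ref{pr2}. By Proposition \ref{pr1}, one turn around an
oval gives the identity. So $\phi^c$ is a translation when $\bar c\in\Lambda$.
The fields $V_k$ are bounded on $\T$ in the variables $p_j$, $q_{j+1}-q_j$, and
the upper bound in (\ref{lip}) follows.

Let $\lm_1,\dots,\lm_g$ be the zeros of $B$ in the closures of the open gaps,
and let $v_i=A(\lm_i)$. The point $(\lm_i,v_i)$ lies on the $i$th oval; let
$u_i$ be its coordinate. Define $\mathcal A(z)=F(u)$ modulo $\Lambda$. The zeros
are simple, so $\lm_i$ and $v_i$ are analytic functions of $p_j$,
$q_{j+1}-q_j$. The ovals are smooth compact curves in the $(\lm,v)$ plane.
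Hence $\mathcal A$ is Lipschitz for $\dist$.

Along the field of $\Delta(\mu)$ we have
$\dot L_1(\lm)=[L_1(\mu),L_1(\lm)]/(\mu-\lm)$. Take the $(1,2)$ and $(1,1)$
entries at $\lm=\lm_i$, and use $A'D+AD'=B'C$ there. This gives
\[
(\dot\lm_i,\dot v_i)=\frac{B(\mu)}{(\mu-\lm_i)B'(\lm_i)}
\bigl(v_i-v_i^{-1},\,v_i\Delta'(\lm_i)\bigr).
\]
The scalar factor equals $G(\mu)\ell_i(\mu)/G(\lm_i)$, so
$\dot u_i=G(\mu)\ell_i(\mu)$. Along $\phi^{tc}$ the $u_i$ therefore obey
(\ref{dub}). By Lagrange interpolation,
$\mathcal A(\phi^cz)=\mathcal A(z)+\bar c$. This gives the lower bound in
(\ref{lip}).

\section{The step function $\sigma$}\label{appC}

We prove Lemma \ref{le2}. Along a subsequence the $2m$ parameters converge in
$X$. Since $b_n\to0$, Abel's theorem shows that the limit of $\sum(P_i-Q_i)$ is
principal. By Lemma \ref{le1}, the $2m$ points $P_i,\iota Q_i$ can be listed
again as $P_i',\iota Q_i'$, in such a way that $P_i'$ and $Q_i'$ have the same
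limit. Join $Q_i'$ to $P_i'$ by a short real arc $\gamma_i$ of $X$, which may
pass through a point at infinity.

The divisors $\sum(P_i-Q_i)$ and $\sum(P_i'-Q_i')$ are equivalent. So $b_n$
differs from $f\mapsto\sum_i\int_{\gamma_i}f\,d\lm/w$ by a period of $X$. Both
functionals tend to zero and the periods are discrete, so they are equal for
large $n$.

The form $dx/\hat w$ has no zeros on the real locus. Hence, by (\ref{chart}),
the stated formula holds with $\sigma_n=\sum_i\pm n_i$, where
$n_i(x)\in\{0,1,2\}$ is the number of points of $\gamma_i$ over $x$. The length
of the support of $\sigma_n$ tends to zero. In the interior of $\Gamma$, $n_i$
changes only by unit jumps at the projections of the two ends of $\gamma_i$.
So the absolute values of the jumps of $\sigma_n$ there add up to at most $2m$.

Next we determine the parity. The number $n_i(x)$ is odd exactly when $x$
separates those two projections. So $\sigma_n(x)$ has the parity of the number
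of projected parameters to the right of $x$, and this number does not depend on
how the parameters are paired. Each original pair $P_i,Q_i$ lies on one oval or
one unbounded arc. Its projections are therefore on the same side of $0$, and
of any point close enough to an endpoint of $\Gamma$. It follows that
$\sigma_n$ is even near $0$ and near every endpoint of $\Gamma$.

Cut $\Gamma$ at $0$ into $g+2$ pieces. Call a block a maximal interval, within
one piece, on which $\sigma_n$ has a constant non-zero sign. For large $n$ no
block fills a piece. We count the jumps of the positive and negative parts of
$\sigma_n$ separately; they add up to at most $2m$. A block with both ends
inside its piece accounts for a total jump of at least $2$. So does a block
reaching an end of its piece, because $|\sigma_n|\ge2$ there. Hence there are
at most $m$ blocks.

\end{document}
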